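\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\begin{document}
\title{\textbf{The Optimal Well-Posedness Region for the\\ Non-Resonant Schr\"odinger-Benjamin-Ono System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger-Benjamin-Ono system
\[
i\partial_tu+\partial_x^2u=\alpha uv,\qquad \partial_tv+\nu\mathcal H\partial_x^2v=\beta\partial_x(|u|^2),
\]
with data in $H^s(\R)\times H^{s'}(\R)$. For $|\nu|\ne1$, we prove global well-posedness, with a real analytic flow map, whenever $-1/2\le s'\le 2s-1/2$ and $s-2\le s'\le s+1$. This closes the gap between the well-posedness and $C^2$-ill-posedness results of Domingues (2016), boundary included. For $|\nu|>1$, we show that the flow has no continuous extension for any other pair $(s,s')\in\R^2$, so the well-posedness region is completely determined. For $|\nu|<1$ the corresponding statement is false: we prove global well-posedness for some $s'<-1/2$, for every $0<s<3/2$.
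\end{abstract}

\section{Introduction}

The system
\begin{equation}\label{SBO}
\left\{\begin{array}{l}
i\partial_tu+\partial_x^2u=\alpha uv,\qquad t,x\in\R,\\[2pt]
\partial_tv+\nu\mathcal H\partial_x^2v=\beta\partial_x(|u|^2),\\[2pt]
(u,v)(0)=(\phi,\psi)\in H^s(\R)\times H^{s'}(\R),
\end{array}\right.
\end{equation}
goes back to Funakoshi and Oikawa \cite{FO}. It couples a short surface wave, with complex envelope $u$, to a long internal wave $v$, which is real. Here $\mathcal H$ is the Hilbert transform, $\alpha,\beta,\nu\in\R$ and $\alpha\beta\neq0$. The only conservation law we shall use is that of $\|u(t)\|_2$.

Throughout the paper we consider the \emph{non-resonant} case $|\nu|\neq1$; for $|\nu|=1$ see Pecher \cite{Pe}. On the half-line $s'=s-1/2$, $s\ge0$, local well-posedness is due to Bekiranov, Ogawa and Ponce \cite{BOP}. Global well-posedness there is due to Angulo, Matheus and Pilod \cite{AMP}, by the method of \cite{CHT}. Domingues \cite{Do} extended the local theory to
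\[
\mathcal W=\{(s,s'): -1/2\le s'\le 2s-1/2,\ \ s-1<s'<s+1/2\},
\]
and proved that the flow map cannot be $C^2$ outside the closed region
\[
\mathcal P=\{(s,s'): -1/2\le s'\le 2s-1/2,\ \ s-2\le s'\le s+1\}.
\]
He also showed that the usual bilinear estimates fail in part of $\mathcal P\setminus\mathcal W$, and in all of it when $\nu=0$. To our knowledge, $\mathcal W$ has remained the largest known region; see the survey of results in \cite{DF}.

Regions of similar shape have been obtained for the Zakharov system \cite{CHN,Sa}, the Schr\"odinger-KdV system \cite{CLS} and a quadratic Schr\"odinger system \cite{CD}. Here we prove well-posedness in all of $\mathcal P$. We then ask whether the region grows when the flow is only required to be continuous. The answer depends on the sign of $|\nu|-1$.

To state the results, let $U(t)$ and $V(t)$ be the free flows, with symbols $e^{-it\xi^2}$ and $e^{-it\nu|\xi|\xi}$. For an interval $J=[t_0,t_0+\tau]$ and $0\le\kappa\le1$, we use the Bourgain norms in the normalized form
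\[
\|f\|_{X^{s,\kappa}_J}=\big\|(U(-t)f(t))|_{t=t_0+\tau\vartheta}\big\|_{H^\kappa_\vartheta((0,1);H^s)} .
\]
We define $Y^{s,\kappa}_J$ in the same way with $V$ in place of $U$. The subscript $T$ stands for $J=[-T,T]$. We fix
\[
a=2/5,\qquad b=3/5,\qquad \theta=1/32 .
\]

\begin{thm}\label{T1}
Let $|\nu|\neq1$, $(s,s')\in\mathcal P$ and $T>0$. For every $(\phi,\psi)\in H^s\times H^{s'}$, the problem \eqref{SBO} has a unique solution in $X^{0,b}_T\times Y^{-1/2,b}_T$. It belongs to $C([-T,T];H^s\times H^{s'})$, and the flow map
\begin{equation}\label{flow}
H^s\times H^{s'}\longrightarrow C([-T,T];H^s\times H^{s'}),\qquad(\phi,\psi)\mapsto(u,v),
\end{equation}
is real analytic.
\end{thm}

By \cite[Theorem 1.2]{Do}, $\mathcal P$ is therefore exactly the region where the flow is analytic, or $C^2$. Data in $H^\infty\times H^\infty$, which we call \emph{smooth}, have global smooth solutions. Outside $\mathcal P$, well-posedness will refer to continuous extensions of this smooth flow.

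\begin{thm}\label{T2}
Let $|\nu|<1$, $0<s<3/2$ and $s'=-1/2-\gamma$, where $0<\gamma\le\frac1{2000}\min\{s,3/2-s\}$. For every $T>0$, the smooth flow extends uniquely to a continuous map \eqref{flow}, and the extension produces solutions of \eqref{SBO}.
\end{thm}

We describe the main ingredients of these proofs. As in \cite{CLS,CD}, we first solve the problem at lower regularity and then recover the missing derivatives by a normal form. For $s'<s-1/2$, this is a statement about the linear Schr\"odinger equation with potential $v$. We prove it by testing against a paradifferential adjoint equation, which loses nothing on the edge $s'=s-2$. Theorem \ref{T2} also uses a modified energy, based on the fact that for $|\nu|<1$ resonant interactions preserve $|\xi|-\nu\xi$. Its global bound comes from combining the argument of \cite{CHT} with frequency dependent time scales, in the spirit of \cite{IKT}.

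Next, we state the ill-posedness result.

\begin{thm}\label{T3}
Let $|\nu|\ne1$ and $(s,s')\notin\mathcal P$. Assume that $|\nu|>1$ or $s'\ge-1/2$. Then there are no $\rho,T>0$ such that the smooth flow extends to a continuous map from the ball of radius $\rho$ about $0$ in $H^s\times H^{s'}$ into $C([-T,T];H^s\times H^{s'})$.

In particular, for $|\nu|>1$, the problem \eqref{SBO} is locally well-posed in $H^s\times H^{s'}$ if and only if $(s,s')\in\mathcal P$.
\end{thm}

For $s'\ge-1/2$, this follows from Theorem \ref{T1} by examining the second iterate, as in \cite{BT,Ho}. For $s'<-1/2$, we use that when $\nu>1$ the frequency $\xi>0$ resonates with $\lambda\xi$, where $\lambda=\frac{\nu+1}{\nu-1}$. We design a long wave that carries a fixed amount of mass along the sequence $\lambda^k$ to infinite frequency in finite time. Chains of resonances were used to transfer energy in \cite{CKSTT}. Our transfer mechanism is borrowed from the dark-state polaritons of quantum optics \cite{FL}.

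\begin{rmk}
The constant in Theorem \ref{T2} is not optimized, and we do not determine the exact region for $|\nu|<1$ and $s'<-1/2$. In all other non-resonant cases the theorems above decide well-posedness.
\end{rmk}

We use the following notation.
\begin{itemize}
\item $L_S=i\partial_t+\partial_x^2$ and $L_B=\partial_t+\nu\mathcal H\partial_x^2$. The $L^2_x$ inner product is $\la\cdot,\cdot\ra$.
\item For dyadic $N\ge1$, $f_N=P_Nf$ is the sharp projection to $N/2<|\xi|\le N$, or to $|\xi|\le1$ if $N=1$. The number $K$ is a large dyadic constant depending on $\nu$.
\item $\|F\|_{Z^s_J}=\sup\{|\int_J\la F,g\ra dt|:\|g\|_{X_J^{-s,a}}\le1\}$.
\item Implicit constants may depend on $\alpha,\beta,\nu$ and the exponents, but not on $J$.
\end{itemize}

Section 2 contains the bilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Bilinear Estimates}

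In this section $|J|\le1$. We first collect some standard facts; see, e.g., \cite{GTV}.

\begin{lem}\label{std}
Let $J'\subset J$, $t_1\in J$ and $\tau>0$.
\begin{itemize}
\item[(i)] $\|f\|_{L^\infty_JH^s}+\|f\|_{X^{s,b}_{J'}}\ls\|f\|_{X^{s,b}_J}\ls(1+|J|/\tau)\sup_{J''\subset J,\,|J''|\le\tau}\|f\|_{X^{s,b}_{J''}}$.
\item[(ii)] $\|f\|_{X^{s,b}_J}\ls\|f(t_1)\|_{H^s}+\|L_Sf\|_{Z^s_J}$ and $\|f\|_{X^{s,1}_J}\ls\|f(t_1)\|_{H^s}+|J|^{1/2}\|L_Sf\|_{L^2_JH^s}$.
\item[(iii)] $\|f\|_{L^4_JL^\infty}\ls\|f\|_{X^{0,b}_J}$ and $\||\partial_x|^{1/2}(f\bar g)\|_{L^2_JL^2}\ls\|f\|_{X^{0,b}_J}\|g\|_{X^{0,b}_J}$.
\item[(iv)] Restrict the product $fg$ or $\bar fg$ to a set on which the frequencies $\xi$ of $f$ and $\eta$ of $g$ satisfy $|\xi-\nu|\eta||\ge d$. Then its $L^2_JL^2$ norm is $\ls d^{-1/2}\|f\|_{X^{0,b}_J}\|g\|_{Y^{0,b}_J}$.
\end{itemize}
The analogues of (i) and (ii) hold for $Y$ and $L_B$.
\end{lem}

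After rescaling, (i) and (ii) are properties of $H^b(0,1)$: the Sobolev embedding, localization by a partition of unity, and the boundedness of integration from $H^{-a}$ to $H^b$. Since $b>1/2$, (iii) and (iv) reduce to free waves, for which they hold globally in time. The first bound is then the Strichartz estimate. The bilinear bounds (cf.\ \cite{OT}) follow from Plancherel's theorem and a change of variables whose Jacobian is the difference of the group velocities. In particular, they persist when a bounded bilinear multiplier is inserted.

Let $\eta=\xi_2-\xi_1$, and consider the form and the resonance function
\begin{gather*}
\Lambda^m_J(f,g,v)=\int_J\iint m(\xi_1,\xi_2)\hat f(t,\xi_1)\overline{\hat g(t,\xi_2)}\hat v(t,\eta)\,d\xi_1d\xi_2dt,\\
\Omega=\xi_2^2-\xi_1^2-\nu|\eta|\eta=\eta(\xi_1+\xi_2-\nu|\eta|).
\end{gather*}
We write $N_1,N_2,M$ for the dyadic sizes of $\xi_1,\xi_2,\eta$, and $N_{\min},N_{\max}$ for the smallest and largest of them. The two largest are always comparable. Since $|\nu|\neq1$,
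\begin{equation}\label{nonres}
|\Omega|\sim|\eta|N_{\max}\qquad\text{if }N_{\min}<N_{\max}/K,
\end{equation}
with constants independent of large $K$.

\begin{lem}\label{tri}
Let $\tau=|J|$, and let $f,g$ have norm at most $1$ in $X^{0,a}_J$ and $v$ in $Y^{0,a}_J$. Then
\begin{gather}
|\Lambda_J^m(f,g,v)|\ls\tau^{1/2}\qquad\text{if }|m|\le\la\tau\Omega\ra^{2\theta}\la\eta\ra^{1/2},\label{tri1}\\
|\Lambda_J^1(f_{N_1},g_{N_2},v_M)|\ls\tau^{1/2}M^{-1/2}(N_{\min}/N_{\max})^\theta.\label{tri2}
\end{gather}
\end{lem}

\begin{proof}
As $a<1/2$, we may extend the three functions by zero. Decompose them into pieces with dyadic modulations $L_0,L_1,L_2\ge1/\tau$, the lowest piece containing all modulations below $1/\tau$. The $L^2_{t,x}$ norm of a piece is $\ls\tau^{1/2}(\tau L_i)^{-a}$, and $|\Omega|\ls L_{\max}$.

First let $|m|\le|\eta|^{1/2}$. Fix the variables of the function with the largest modulation and apply the Cauchy-Schwarz inequality. The form is bounded by the product of the $L^2$ norms times the supremum of
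\[
\Big(L_{\min}\int_{\{|\Omega-c|\ls L_{\rm med},\ |\Omega|\ls L_{\max}\}}|\eta|\,d\xi\Big)^{1/2},
\]
where $\xi$ is the remaining frequency variable and $c\in\R$.

If $\eta$ is fixed, then $|\partial_\xi\Omega|=2|\eta|$ and the integral is $\ls L_{\rm med}$. Otherwise $\xi=\xi_i$, the function $\Omega$ is piecewise quadratic in $\xi$, and
\[
|\partial_\xi\Omega|=2|\xi_i-\nu|\eta||,\qquad|\partial^2_\xi\Omega|=2|1\pm\nu|\ne0 .
\]
The set where $|\xi_i-\nu|\eta||\ge\frac14|1-|\nu||\,|\eta|$ again contributes $\ls L_{\rm med}$. On its complement $|\Omega|\gtrsim\eta^2$, so $|\eta|\ls L_{\max}^{1/2}$, while the domain of integration has measure $\ls L_{\rm med}^{1/2}$. Altogether we obtain the factor
\[
L_{\min}^{1/2}(L_{\rm med}L_{\max})^{1/4}\le\tau^{-1}\textstyle\prod_i(\tau L_i)^{1/3}.
\]
Since $1/3+2\theta<a$, we can sum in the $L_i$ even with the additional weight $\la\tau\Omega\ra^{2\theta}$. This proves \eqref{tri1} with $|\eta|$ in place of $\la\eta\ra$.

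If $|m|\le1$ and one of the three frequencies is bounded by $d$, Young's inequality gives instead the factor $(L_{\min}d)^{1/2}$. In that situation, summation yields
\begin{equation}\label{bern}
|\Lambda^m_J|\ls\tau d^{1/2}\qquad\text{if }|m|\le\la\tau\Omega\ra^{2\theta}.
\end{equation}
Taking $d=1$ completes \eqref{tri1}.

For \eqref{tri2} we may assume $N_{\min}<N_{\max}/K$. If $M\ge2$, then \eqref{nonres}, \eqref{tri1} and \eqref{bern} give
\[
|\Lambda^1_J|\ls\tau^{1/2}M^{-1/2}\min\{1,(\tau MN_{\max})^{-2\theta},(\tau MN_{\min})^{1/2}\},
\]
and we take the geometric mean with weights $1/2-2\theta$, $1/2$, $2\theta$. If $M=1$, split at $|\eta|=N_{\max}^{-1/2}$. By \eqref{bern} and \eqref{nonres}, the two parts are $\ls\tau N_{\max}^{-1/4}$ and $\ls\tau(\tau N_{\max}^{1/2})^{-2\theta}$.
\end{proof}

Define the paraproduct $\Pi_vz=\sum_{N_1\le KN_2}P_{N_2}(vz_{N_1})$.

\begin{thm}\label{bil}
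Let $\gamma\ge0$. If $|\sigma|+\gamma\le\theta/2$, then
\begin{equation}\label{b1}
\|vz\|_{Z_J^{\sigma-\gamma}}\ls|J|^{1/2}\|z\|_{X_J^{\sigma,a}}\|v\|_{Y_J^{-1/2-\gamma,a}}.
\end{equation}
The same estimate holds for $\Pi_vz$ for every $\sigma\le0$. For $\sigma\ge0$,
\begin{align}
\|vz\|_{Z_J^\sigma}&\ls|J|^{1/2}\big(\|z\|_{X_J^{\sigma,a}}\|v\|_{Y_J^{-1/2,a}}+\|z\|_{X_J^{0,a}}\|v\|_{Y_J^{\sigma-1/2,a}}\big),\label{b2}\\
\|\partial_x(f\bar g)\|_{L^2_JH^{\sigma-1/2}}&\ls\|f\|_{X_J^{\sigma,b}}\|g\|_{X_J^{0,b}}+\|f\|_{X_J^{0,b}}\|g\|_{X_J^{\sigma,b}}.\label{b3}
\end{align}
\end{thm}

\begin{proof}
In \eqref{b1} the weights contribute $N_2^{\sigma-\gamma}N_1^{-\sigma}M^\gamma\le(N_{\max}/N_{\min})^{\theta/2}$, so we can sum \eqref{tri2}. For $\Pi_v$ and $\sigma\le0$ this weight is bounded, and \eqref{tri1} applies. The estimates \eqref{b2} and \eqref{b3} follow from \eqref{tri1} and Lemma \ref{std}(iii), because each frequency is bounded by the sum of the other two.
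\end{proof}

On $I=[0,1]$ we shall also use modulation cutoffs. We extend a function outside $I$ by its free flow and multiply it by a fixed cutoff equal to $1$ on $I$. This extension is bounded in $L^\infty H^s$ and in the Bourgain norms with exponent $b$ or $1$.

Given $N$, let $Q$ be a smooth cutoff to modulations at most $N^2/K$. After conjugation by the free flow, $Q$ is a convolution in time. Hence it is bounded in $L^p_tH^s$ and in the Bourgain norms, and $\|f-Qf\|_{L^2L^2}\ls N^{-2\kappa}\|f\|_{X^{0,\kappa}}$. For the same reason, if $F$ has Schr\"odinger modulation $\sim N^2$, then
\begin{equation}\label{inv}
F=L_SG,\qquad\|G\|_{L^pL^2}\ls N^{-2}\|F\|_{L^pL^2}\quad(1\le p\le\infty).
\end{equation}
The same statements hold for $Y$ and $L_B$.

\begin{thm}\label{smooth}
Let $\kappa=b$ and $s\ge0$, or $\kappa=1$ and $s>1/2$. If $-1/2\le s'\le\min\{2s-1/2,\,s+2\kappa-1\}$, then
\[
\Big\|\int_0^tV(t-t')\partial_x(u_1\overline{u_2})\,dt'\Big\|_{C(I;H^{s'})}\ls\|u_1\|_{X_I^{s,\kappa}}\|u_2\|_{X_I^{s,\kappa}}.
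\]
\end{thm}

\begin{proof}
By density we may take $u_1,u_2$ smooth. If both have frequency $\sim N$, Lemma \ref{std}(iii) bounds the forcing term in $L^2_IH^{s'}$ with the factor $N^{s'+1/2-2s}\le1$. These contributions are summed by the Cauchy-Schwarz inequality.

By symmetry it remains to treat $f=P_Nu_1$ and $g=P_{<N/K}u_2$. Their product has frequency $\sim N$, so the contributions of different $N$ are almost orthogonal. It suffices to bound the Duhamel integral in $L^\infty L^2$ by $N^{1-2\kappa}\|f\|_{X^{0,\kappa}}\|u_2\|_{X^{s,\kappa}}$.

By \eqref{nonres}, $Qf\,\overline{Qg}$ has Benjamin-Ono modulation $\sim N^2$. By \eqref{inv}, it contributes $\ls N^{-1}\|f\|_{L^\infty L^2}\|Qg\|_{L^\infty L^\infty}$. This is acceptable, since in both cases $\|Qg\|_{L^\infty L^\infty}\ls N^{2-2\kappa}\|u_2\|_{L^\infty H^s}$. In the other terms one factor has high modulation. We put it in $L^2L^2$, gaining $N^{-2\kappa}$, and put the other in $L^4L^\infty$. This bounds the forcing term in $L^1_IL^2$ as required.
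\end{proof}

\section{Well-Posedness}

We begin with the half-line $s'=s-1/2$. The result is that of \cite{BOP,AMP}; we include the short proof, following \cite{CHT}, because we need these particular spaces.

\begin{prop}\label{diag}
Let $\sigma\ge0$ and $T>0$. For data in $H^\sigma\times H^{\sigma-1/2}$, there is a solution in $X_T^{\sigma,b}\times Y_T^{\sigma-1/2,1}$. It depends analytically on the data and is unique in $X_T^{0,b}\times Y_T^{-1/2,b}$.
\end{prop}

\begin{proof}
Let $A=1+\|\phi\|_2+\|\psi\|_{H^{-1/2}}$ and $|J|=cA^{-2}$, with $c$ small. Use as norm the $\sigma=0$ norm plus a small multiple of the higher one. By Lemma \ref{std}(ii), \eqref{b2} and \eqref{b3}, the integral equations define a polynomial contraction on $J$. This gives local existence and analyticity, and the same estimates give uniqueness. They also give
\[
\|u\|_{X_J^{0,b}}\ls\|\phi\|_2,\qquad\|v(t)\|_{H^{-1/2}}\le\|\psi\|_{H^{-1/2}}+CA^{-1}\|\phi\|_2^2 .
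\]
By conservation of mass, after $k$ steps we have $A_k^2\le A_0^2+C(\|\phi\|_2)k$. Thus $\sum_kA_k^{-2}=\infty$, and the solution is global.
\end{proof}

The next two results concern linear equations on $I=[0,1]$.

\begin{lem}\label{energy}
Let $0\le\gamma\le\theta/12$, and let $v$ be smooth and complex-valued with $\|v\|_{Y_I^{-1/2-\gamma,b}}\le R$. If $\gamma>0$, assume that $|\nu|<1$ and that $v$ is real. Let $z$ be smooth, and suppose that either $L_Sz=vz$ and $|\sigma|\le\theta/4$, or $L_Sz=\Pi_vz$ and $\sigma\le0$. Then
\[
\|z\|_{L^\infty_IH^\sigma}+\|z\|_{X_I^{\sigma-3\gamma,b}}\ls_R\|z(t_1)\|_{H^\sigma}\qquad(t_1\in I).
\]
\end{lem}

\begin{proof}
If $\gamma=0$, this follows from \eqref{b1} and Lemma \ref{std}(ii) on short intervals. Let $\gamma>0$, and allow for the moment a forcing term $F$ in the equation. Since $a=2b/3$,
\[
\|z\|_{X_J^{\sigma-2\gamma,a}}\ls\|z\|_{L^\infty_JH^\sigma}^{1/3}\|z\|_{X_J^{\sigma-3\gamma,b}}^{2/3}.
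\]
Together with \eqref{b1} and Young's inequality, this gives, for $J\subset I$,
\begin{equation}\label{lossy}
\|z\|_{X_J^{\sigma-3\gamma,b}}\ls_R\|z\|_{L_J^\infty H^\sigma}+\|F\|_{Z_J^{\sigma-3\gamma}}.
\end{equation}

Now let $F=0$, $k(\xi)=|\xi|-\nu\xi\sim|\xi|$ and $\omega(\xi)=\la k(\xi)\ra^{2\sigma}$. We claim that
\begin{equation}\label{k}
|\Omega|\gtrsim(|\xi_1|+|\xi_2|)\,|k(\xi_1)-k(\xi_2)|.
\end{equation}
If $\xi_1\xi_2<0$, the two sides are equal. Otherwise $|\Omega|\ge(1-|\nu|)|\eta|(|\xi_1|+|\xi_2|)$, and $k$ is Lipschitz. This proves the claim.

As $v$ is real, the increment of $\int\omega|\hat z|^2d\xi$ over $J$ is a constant multiple of $\Lambda_J^m(z,z,v)$, with
\[
m=\chi(\xi_1,\xi_2)\omega(\xi_2)-\chi(\xi_2,\xi_1)\omega(\xi_1).
\]
Here $\chi=1$ for the first equation, and $\chi=\mathbf 1_{N_1\le KN_2}$ for the second. Put $N=\max\{N_1,N_2\}$. If $K^{-1}\le N_1/N_2\le K$, then \eqref{k} gives $|m|\ls N^{2\sigma}\min\{1,\la\Omega\ra/N^2\}$. Otherwise $|\Omega|\sim N^2$, and $|m|\ls N_1^\sigma N_2^\sigma N^{\theta/4}$ for both equations. In all cases,
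\[
|m|\ls N_1^\sigma N_2^\sigma N^{-3\theta}\la\Omega\ra^{2\theta}\ls (N_1N_2)^{\sigma-3\gamma}\la\eta\ra^{-\gamma}|J|^{-2\theta}\la|J|\Omega\ra^{2\theta}.
\]
By \eqref{tri1} and \eqref{lossy}, the increment is $\ls_R|J|^{1/2-2\theta}\|z\|^2_{L^\infty_JH^\sigma}$. We absorb this term on short intervals and iterate.
\end{proof}

\begin{prop}\label{lin}
Let $v$ be smooth with $\|v\|_{Y_I^{r,1}}\le R$. Assume one of the following:
\begin{itemize}
\item[(a)] $r\ge-1/2$ and $\gamma=0$;
\item[(b)] $r=-1/2-\gamma$, $0<\gamma\le\theta/12$, $|\nu|<1$, and $v$ is real.
\end{itemize}
Then smooth solutions of $L_Su=vu$, $u(0)=\phi$, satisfy
\[
\|u\|_{L_I^\infty H^s}\ls_R\|\phi\|_{H^s}\qquad\text{for }0\le s\le r+2-4\gamma .
\]
\end{prop}

\begin{proof}
Constants may depend on $R$. The case $s=0$ is in Lemma \ref{energy}, so by interpolation we may take $s=r+2-4\gamma>1$. Put $A=\|\phi\|_{H^s}+\|u\|_{L_I^\infty H^1}$. It suffices to prove $\|u\|_{L_I^\infty H^s}\ls A$, because
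\[
\|u(t)\|_{H^1}\le\ep\|u(t)\|_{H^s}+C_\ep\|\phi\|_2 .
\]
Lemma \ref{energy} and the product estimate $H^1\cdot H^{-1/2-\gamma}\subset H^{-1/2-\gamma}$ give
\begin{equation}\label{low}
\|u\|_{L^\infty L^\infty}+\|u\|_{X^{0,b}}+\|u\|_{X^{-1/2-\gamma,1}}\ls A .
\end{equation}

Fix $t_1\in I$. Let $z$ be a smooth solution of $L_Sz=\Pi_{\bar v}z$ with $\|z(t_1)\|_{H^{-s}}=1$. By Lemma \ref{energy}, $z$ is bounded in $L_I^\infty H^{-s}\cap X_I^{-s-3\gamma,b}$. The definition of $\Pi_{\bar v}$ gives
\[
i\frac d{dt}\la u,z\ra=\sum_N\la fg,z_N\ra,\qquad f=u_{<N/K},\quad g=v_{N/2}+v_N+v_{2N}.
\]
We must bound the integral of the sum over $[0,t_1]$ by $CA$. The sequences
\[
c_N=\|g\|_{Y^{r,1}},\qquad d_N=\sum_{N'\le KN}(N'/N)^{1/2}(N')^{-s-3\gamma}\|z_{N'}\|_{X_I^{0,b}}
\]
are bounded in $\ell^2$. Write $fg=Qf\,(g-Qg)+(f-Qf)g+Qf\,Qg$.

The first term contributes at most
\[
\|Qf\|_{L^\infty L^\infty}\|g-Qg\|_{L^2L^2}\|z_N\|_{L^2_IL^2}\ls AN^{-2-r}c_NN^{s+3\gamma}d_N\le Ac_Nd_N .
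\]

In the second term, the frequencies of $g$ and $z_N$ differ by at most $N/K$. Since $|\nu|\neq1$, Lemma \ref{std}(iv) applies to $g\overline{z_N}$ with $d\sim N$. By \eqref{low}, the contribution is at most
\[
\|f-Qf\|_{L^2L^2}\|P_{<N/K}(g\overline{z_N})\|_{L^2_IL^2}\ls AN^{-3/2+\gamma}\cdot N^{-1/2-r}c_NN^{s+3\gamma}d_N=Ac_Nd_N .
\]

For the third term, $F=P_N(Qf\,Qg)$ has modulation $\sim N^2$, by \eqref{nonres}. Write $F=L_SG$ as in \eqref{inv}. Then
\[
\int_0^{t_1}\la F,z\ra dt=i\big[\la G,z\ra\big]_0^{t_1}+\int_0^{t_1}\la G,P_N\Pi_{\bar v}z\ra dt .
\]
Since $\|G\|_{L^\infty L^2}\ls AN^{-2-r}c_N$, the boundary terms sum to $O(A)$. To bound the last integral by $CAc_Nd_N$, it suffices to show that
\begin{equation}\label{quartic}
\|F\|_{L^2L^2}\,\|\bar v_{\le4KN}\,z_{\le KN}\|_{L^2_IL^2}\ls AN^{s-r+4\gamma}c_Nd_N .
\end{equation}
Note that $\|v_{\le4KN}\|_{Y^{0,b}}\ls N^{1/2+\gamma}$.

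If $\nu\neq0$, Lemma \ref{std}(iv) gives $\|F\|_{L^2L^2}\ls AN^{-1/2-r}c_N$. The $L^4L^\infty$ estimate for $z$ bounds the second factor by $CN^{1/2+s+4\gamma}d_N$.

If $\nu=0$, we use $\|F\|_{L^2L^2}\ls AN^{-r}c_N$. Now Lemma \ref{std}(iv) applies to $\bar v_{\le 4KN}z_{N'}$ with $d\sim N'$ for $N'\ge2$, and the $L^4L^\infty$ estimate handles $N'=1$. So the second factor is
\[
\ls N^{1/2+\gamma}\sum_{N'\le KN}(N')^{-1/2}\|z_{N'}\|_{X_I^{0,b}}\ls N^{s+4\gamma}d_N .
\]
This proves \eqref{quartic} in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence and uniqueness follow from Proposition \ref{diag}. It suffices to prove the remaining assertions on $I=[0,1]$, since negative times are treated in the same way and we can iterate.

\emph{Case $s'\ge s-1/2$.} By Proposition \ref{diag} with $\sigma=s$, $u\in X_I^{s,b}$ depends analytically on the data. If $s'\le s+1/5$, we conclude by Theorem \ref{smooth} with $\kappa=b$. Otherwise $2s-1/2>s+1/5$, so $s>1/2$. The same theorem then shows that $v\in C(I;H^s)$, with analytic dependence. As $H^s$ is an algebra, the first equation shows that $u\in X_I^{s,1}$, again with analytic dependence. We conclude by Theorem \ref{smooth} with $\kappa=1$.

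\emph{Case $s'<s-1/2$.} By Proposition \ref{diag} with $\sigma=s'+1/2$, $v\in Y_I^{s',1}$ depends analytically on the data. For smooth complex $v$ and $\phi$, let $\Gamma(v,\phi)$ solve $L_Su=\alpha vu$, $u(0)=\phi$. The Picard series shows that $\Gamma$ is entire on complex lines, with values in $C(I;H^s)$. By Proposition \ref{lin}(a), it is bounded on bounded subsets of $Y_I^{s',1}\times H^s$. By Cauchy's inequalities, it is Lipschitz on these sets. It therefore extends to a holomorphic map
\[
\Gamma:Y_I^{s',1}\times H^s\to C(I;H^s).
\]
Approximation by smooth data shows that $u=\Gamma(v,\phi)$, which finishes the proof.
\end{proof}

For $s'<-1/2$ we need a bound that uses only the mass of $u$. It holds for all $|\nu|\ne1$ and will be used again in Section 4. For $0<\gamma\le\theta/12$, put
\[
\|\psi\|_B=\sup_MM^{-1/2-\gamma}\|\psi_M\|_2 .
\]

\begin{lem}\label{mass}
There are $c_*,C_*>0$ with the following property. Let $(u,v)$ be a smooth solution of \eqref{SBO} on an interval $I_0\ni t_0$, with
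\[
|I_0|(1+\|u\|_2^2)\le c_*,\qquad R\ge C_*(1+\|u\|_2^2+\|v(t_0)\|_B).
\]
Put $\tau_N=(RN^\gamma)^{-2}$. Then, for $t_1\in I_0$ and $J\subset I_0$ with $|J|\le\tau_N$,
\begin{gather}
\|u_N\|_{X_J^{0,b}}\ls\|u\|_2,\label{m1}\\
N^{-1/2}\|v_N(t)-V(t-t_1)v_N(t_1)\|_{Y_J^{0,b}}\ls\big(1+RN^\gamma\max_{t\in J}|t-t_1|\big)\|u\|_2^2.\label{m2}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathcal F$ and $\mathcal G$ be the suprema of $\|u_N\|_{X_J^{0,b}}$ and $N^{-1/2-\gamma}\|v_N\|_{Y_J^{0,b}}$ over all such $N$ and $J$. Both are finite. By Lemma \ref{std}(i), if $|J|\le\tau_N$, we may use these bounds on $J$ at another frequency $N'$, at the cost of a factor $1+(N'/N)^{2\gamma}$.

For $|J|\le\tau_{N_2}$ we have $|J|^{1/2}M^\gamma\le R^{-1}(M/N_2)^\gamma$. Thus Lemma \ref{std}(ii) and \eqref{tri2} give
\[
\|u_{N_2}\|_{X_J^{0,b}}\ls\|u\|_2+R^{-1}\mathcal F\mathcal G\sum_{N_1,M}\Big(\frac{N_{\min}}{N_{\max}}\Big)^\theta\Big(\frac{N_{\max}}{N_2}\Big)^{5\gamma}.
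\]
The sum is bounded, since $5\gamma<\theta$. Hence there is $c>0$ such that $\mathcal G\le cR$ implies $\mathcal F\ls\|u\|_2$.

In the same way, on an interval $J$ with $|J|\le\tau_N$, the Duhamel integral of $P_N\partial_x|u|^2$ started in $J$ has $Y_J^{0,b}$ norm $\ls N^{1/2}\tau_N^{1/2}\mathcal F^2$. Add these increments over at most $2+\tau_N^{-1}\max_J|t-t_1|$ intervals. This gives \eqref{m2} with $\mathcal F$ in place of $\|u\|_2$.

Consequently, $\mathcal G\le cR$ implies
\[
\mathcal G\le C\|v(t_0)\|_B+C(1+R|I_0|)\|u\|_2^2\le cR/2,
\]
if $c_*$ is small and $C_*$ is large. For a smooth solution, $\mathcal G$ depends continuously on $I_0$ and tends to $\|v(t_0)\|_B$ as $I_0$ shrinks to $t_0$. A continuity argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypothesis implies $19\gamma\le\min\{s,\theta/4\}$, $4\gamma\le\theta/12$ and $s<s_1:=3/2-5\gamma$. Again it suffices to work on $I$. Consider smooth data in a bounded subset of $H^s\times H^{s'}$. All bounds below are uniform on this set.

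\emph{Bounds.} Lemma \ref{mass} controls $\|v(t)\|_B$ on intervals whose length depends only on the mass, so it can be iterated to cover $I$. By \eqref{m2} and Lemma \ref{std}(i), $\|v_N\|_{Y_I^{0,b}}\ls N^{1/2+3\gamma}$. Thus $v$ is bounded in $Y_I^{-1/2-4\gamma,b}$.

Lemma \ref{energy}, with $4\gamma$ in place of $\gamma$ and $\sigma=19\gamma$, now bounds $u$ in $X_I^{7\gamma,b}$. By \eqref{b3}, $v$ is bounded in $Y_I^{s',1}$. Hence, by Proposition \ref{lin}(b), the linear flow with potential $\alpha v$ is bounded on $H^s$ and on $H^{s_1}$. Splitting $\phi$ at a frequency $N'$, we obtain
\begin{equation}\label{tail}
\|u_{>N}\|_{L_I^\infty H^s}\ls\|\phi_{>N'}\|_{H^s}+(N'/N)^{s_1-s}\|\phi\|_{H^s}.
\end{equation}

\emph{Differences.} Let $(\tilde u,\tilde v)$ be a second such solution, and put $d=u-\tilde u$ and $e=v-\tilde v$. Then $L_Sd=\alpha vd+F$, with $F=\alpha e\tilde u$. Let $J=[t_0,t_0+\tau]\subset I$. By \eqref{b1},
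\[
\|F\|_{Z_J^{6\gamma}}\ls\tau^{1/2}\|e\|_{Y_J^{s',1}}.
\]
Test the equation against solutions of $L_Sz=\alpha vz$, which Lemma \ref{energy} with $\sigma=-3\gamma$ controls in $X_J^{-6\gamma,b}$. This bounds $d$ in $L_J^\infty H^{3\gamma}$. Using also \eqref{lossy} and \eqref{b3}, we get
\begin{align*}
\|d\|_{L_J^\infty H^{3\gamma}}+\|d\|_{X_J^{0,b}}&\ls\|d(t_0)\|_{H^{3\gamma}}+\tau^{1/2}\|e\|_{Y_J^{s',1}},\\
\|e\|_{Y_J^{s',1}}&\ls\|e(t_0)\|_{H^{s'}}+\tau^{1/2}\|d\|_{X_J^{0,b}}.
\end{align*}
Take $\tau$ small and iterate. The solution in $X_I^{0,b}\times Y_I^{s',1}$ is then a Lipschitz function of the data, measured in $H^{3\gamma}\times H^{s'}$.

Together with \eqref{tail}, this shows that Cauchy sequences of smooth data in $H^s\times H^{s'}$ give Cauchy sequences in $C(I;H^s\times H^{s'})$. So the flow has a unique continuous extension. By interpolation, the convergence also holds in $X_I^{\gamma,b}\times Y_I^{s',1}$. By \eqref{b1} and \eqref{b3}, we can pass to the limit in the equations.
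\end{proof}

\section{Ill-Posedness Results}

\begin{proof}[Proof of Theorem \ref{T3} for $s'\ge-1/2$]
We show that the smooth flow is discontinuous at $0$. Let $(\sigma,\sigma')\in\mathcal P$, and let $(\phi,\psi)$ be bounded in $H^\sigma\times H^{\sigma'}$. By Theorem \ref{T1}, the solution with data $\delta(\phi,\psi)$ is
\[
\delta(U(t)\phi,V(t)\psi)+\delta^2(u^{(2)},v^{(2)})+O(\delta^3)\quad\text{in }C([-T,T];H^\sigma\times H^{\sigma'}).
\]
The Fourier transforms of $u^{(2)}$ and $v^{(2)}$ are integrals with phases $\pm t'\Omega$, $0\le t'\le t$. If $\hat\phi,\hat\psi\ge0$ and $|t\Omega|\le1$ on the domain of integration, there is no cancellation. Hence
\[
|\widehat{u^{(2)}}(t)|\gtrsim t\,\hat\phi*\hat\psi,\qquad|\widehat{v^{(2)}}(t,\eta)|\gtrsim t|\eta|\int\hat\phi(\xi+\eta)\hat\phi(\xi)\,d\xi .
\]
Below, $N\to\infty$, and $c>0$ is a small constant.

\emph{Case $s'>2s-1/2$.} Take $(\sigma,\sigma')=(0,-1/2)$ and $\psi=0$. Let $\hat\phi$ equal $N^{1/2}$ on the two intervals of radius $1/N$ centered at $(\nu\pm1)N$, and $0$ elsewhere. For $|\eta-2N|\le1/N$ we have $\Omega=O(1)$. So, for a small fixed $t>0$, this frequency interval contributes $\gtrsim t$ to $\|v^{(2)}(t)\|_{H^{-1/2}}$. For small $\delta$ it follows that
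\[
\|v(t)\|_{H^{s'}}\gtrsim t\delta^2N^{s'+1/2},\qquad\|\delta\phi\|_{H^s}\sim\delta N^s .
\]
If $s\ge0$, take $\delta=\delta_0N^{-s}$ with $\delta_0$ arbitrarily small; the first quantity tends to infinity. If $s<0$, keep $\delta$ fixed; the data tend to $0$, but $v(t)$ does not.

\emph{Case $s+1<s'\le2s-1/2$.} Take $(\sigma,\sigma')=(s,s+1)$, $\psi=0$, $\hat\phi=\mathbf 1_{[-1,1]}+N^{-s}\mathbf 1_{[N-1,N+1]}$ and $t=cN^{-2}$. Then $|\widehat{v^{(2)}}(t)|\gtrsim N^{-s-1}$ on $[N-1,N+1]$. So $\|v(t)\|_{H^{s'}}\gtrsim\delta^2N^{s'-s-1}\to\infty$ for every small $\delta$.

\emph{Case $s'<s-2$.} Take $(\sigma,\sigma')=(s'+2,s')$, $\hat\phi=\mathbf 1_{[-1,1]}$, $\hat\psi=N^{-s'}\mathbf 1_{\{||\eta|-N|\le1\}}$ and $t=cN^{-2}$. In the same way, $\|u(t)\|_{H^s}\gtrsim\delta^2N^{s-s'-2}\to\infty$.
\end{proof}

From now on $|\nu|>1$ and $s'<-1/2$. The reflection $x\mapsto-x$ changes the signs of $\nu$ and $\beta$, so we may assume $\nu>1$. Put
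\[
\lambda=\frac{\nu+1}{\nu-1},\qquad\xi_k=\lambda^k,\qquad\eta_k=\xi_{k+1}-\xi_k .
\]
Then $\nu\eta_k=\xi_k+\xi_{k+1}$. So a long wave of frequency $\eta_k$, which we call a \emph{pump}, couples $\xi_k$ and $\xi_{k+1}$ resonantly.

The next lemma describes how two pumps move a wave packet from $\xi_k$ to $\xi_{k+2}$. The packet must also be stretched, because its speed increases while we want the duration of the transfer to decrease only slightly. Let $\mathsf A=\operatorname{diag}(1,\lambda,\lambda^2)$, $c_0=1+\lambda$ and $c_1=\lambda+\lambda^2$. Fix a real $g\in C_c^\infty(\R)$ with $\|g\|_2=1$.

\begin{lem}\label{model}
Let $\mu\ge1$. There are real $p_0,p_1\in C_c^\infty(\R)$, numbers $T_1,x_*$, and smooth vectors $D=(D_0,0,D_2)$ and $E=(0,E_1,0)$ on $[0,\infty)\times\R$ with the following properties.
\begin{itemize}
\item[(i)] With $p_i=p_i(x-c_it)$ and $\mathsf H=\begin{pmatrix}0&p_0&0\\p_0&0&p_1\\0&p_1&0\end{pmatrix}$, we have $\mathsf HD=0$ and $\mathsf HE=i(\partial_t+\mathsf A\partial_x)D$.
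\item[(ii)] For small $t$, $D=(g(x-t),0,0)$ and $E=0$. For $t\ge T_1$, $E=0$ and
\[
D=\big(0,\,0,\,-\mu^{-1/2}g((x-x_*-\lambda^2t)/\mu)\big).
\]
\item[(iii)] $D(t)$ and $E(t)$ are supported in the convex hull of $\operatorname{supp}D(t)$, whose endpoints move with speeds in $[1,\lambda^2]$. At $t=0$, the supports of $p_0$ and $p_1$ lie to the left of this interval.
\end{itemize}
\end{lem}

\begin{proof}
We call the interval in (iii) the packet. Where $(p_0,p_1)\ne0$, define
\[
d=\frac{(p_1,0,-p_0)}{\sqrt{p_0^2+p_1^2}},\qquad\mathsf v=d\cdot\mathsf Ad=\frac{p_1^2+\lambda^2p_0^2}{p_0^2+p_1^2}.
\]
Let $D=rd$, where $r_t+\mathsf vr_x+\frac12\mathsf v_xr=0$. Then $\mathsf HD=0$. The equation for $r$ says that $(\partial_t+\mathsf A\partial_x)D$ is orthogonal to $d$. This vector is therefore a multiple of $(p_0,0,p_1)$, which determines $E_1$.

We take $p_0,p_1\ge0$, constant apart from finitely many smooth monotone steps. The steps are chosen successively. Each is placed to the left of the packet after the previous one has passed through it. While $\mathsf v<c_0$, all steps move faster than the packet, so each step meets it once, and no two meet it at the same time.

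Suppose that a step of $p_i$ changes $\mathsf v$ from $\mathsf v_-$ to $\mathsf v_+$, both less than $c_i$. In the variable $y=x-c_it$, the characteristics solve the autonomous equation $\dot y=\mathsf v(y)-c_i<0$. All of them take the same time to cross the step. Hence, up to a translation, the step acts on $r$ as the $L^2$-normalized dilation by the factor $(c_i-\mathsf v_+)/(c_i-\mathsf v_-)$.

Let $1<v_1\le v_2<\min\{c_0,\lambda^2\}$ and $q\in\mathbb N$. We use the following steps.
\begin{enumerate}
\item Raise $p_1$ from $0$ to $1$. Here $p_0=0$, and $D=(g(x-t),0,0)$, $E=0$ satisfy (i).
\item Raise $p_0$ until $\mathsf v=v_1$.
\item Repeat $q$ times: lower $p_1$ until $\mathsf v=v_2$, then lower $p_0$ until $\mathsf v=v_1$.
\item Lower $p_1$ to $0$, so that $\mathsf v=\lambda^2$.
\end{enumerate}
During the last step the packet may move faster than $c_0$. We therefore wait before it until the steps of $p_0$ are too far ahead to be reached while it lasts. After the last step $d=(0,0,-1)$, and free transport satisfies (i) with $E=0$, whatever $p_0$ is. So we may cut off $p_0$ far to the left.

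The total dilation factor is
\[
\frac{c_0-v_1}{c_0-1}\cdot\left(\frac{(c_1-v_2)(c_0-v_1)}{(c_1-v_1)(c_0-v_2)}\right)^q\cdot\frac{c_1-\lambda^2}{c_1-v_1}.
\]
It is less than $1$ when $v_2=v_1$. When $v_2>v_1$, the bracket exceeds $1$, so the factor exceeds $\mu$ for large $q$. By continuity, it equals $\mu$ for a suitable $v_2$.
\end{proof}

We now concatenate rescaled copies of this solution. Fix $0<\gamma\le\theta/12$ with $s'<-1/2-\gamma$, and put
\[
\Xi_j=\xi_{2j},\qquad\ep_j=\Xi_j^{-\gamma/3},\qquad\ell_j=2\Xi_j\ep_j^4,\qquad\mu=\ell_{j+1}/\ell_j=\lambda^{2-8\gamma/3}.
\]
Apply Lemma \ref{model} with this $\mu$. For a large fixed $T_*>T_1$, let
\[
t_j=-T_*\sum_{i\ge j}\ep_i^4,\qquad I_j=[t_j,t_{j+1}].
\]

\begin{lem}\label{approx}
For large $j_0$, there are real smooth functions $\psi^n$, $n>j_0$, and a smooth function $\varphi$ on $[t_{j_0},0)\times\R$, compactly supported in $x$ at each time, such that the following hold with constants independent of $j_0$, $j$ and $n$.
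\begin{itemize}
\item[(i)] $\|\psi^n\|_B\ls1$, $\psi^n$ converges in $H^{s'}$, and $\sup_n\|\psi^n\|_{H^{s'}}\to0$ as $j_0\to\infty$.
\item[(ii)] $\|\varphi(t)\|_2\ls1$ and $\|\varphi(t_j)\|_2=1+O(\Xi_j^{-1})$. Moreover, $\varphi(t_j)\to0$ in $H^\sigma$ for every $\sigma<0$.
\item[(iii)] $\|L_S\varphi-\alpha(V(t)\psi^n)\varphi\|_{L^1_{I_j}L^2}\ls\ep_j$ for $j_0\le j<n$.
\item[(iv)] $\|\varphi_N\|_{X_J^{0,b}}\ls\min\{1,\Xi_j/N\}$ if $J\subset I_j$ and $|J|\le\ep_j^6$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Envelopes and pumps.} Let $x_{j_0}=0$ and $x_{j+1}=x_j+(x_*+\lambda^2T_*)\ell_j$. For $j\ge j_0$, write $t'=(t-t_j)/\ep_j^4$ and $x'=(x-x_j)/\ell_j$, and define
\begin{gather*}
q_{2j+i}(t,x)=\ep_j^{-5}p_i(x'-c_it')\qquad(i=0,1,\ \ t\in\R),\\
(A_{2j},A_{2j+1},A_{2j+2})=(-1)^j\ell_j^{-1/2}(D+\ep_jE)(t',x')\qquad(t\in I_j).
\end{gather*}
All other $A_l$ vanish on $I_j$, and $q_k=0$ for $k<2j_0$. By Lemma \ref{model}(ii), the $A_l$ are smooth across the times $t_j$. The pump $q_k$ travels with speed $2\nu\eta_k=2(\xi_k+\xi_{k+1})$.

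The pumps $q_{2j}$ and $q_{2j+1}$ lie to the left of the packet at time $t_j$, and they are faster than the packet at all earlier times. Thus $q_kA_l=0$ on $I_j$ for all $l$ and all $k\ge2j+2$.

Also $q_{2j-1}A_{2j}=0$ on $I_j$, if $T_*$ is large. Indeed, at time $t_j$ the pump $q_{2j-1}$ is ahead of the packet by at least $((c_1-\lambda^2)T_*-C)\ell_{j-1}$. The packet advances by at most $\lambda^2T_1\ell_j$ before $A_{2j}$ vanishes.

Therefore Lemma \ref{model}(i) gives, for all $l$ and $t\in I_j$,
\begin{equation}\label{env}
\|i(\partial_t+2\xi_l\partial_x)A_l-q_{l-1}A_{l-1}-q_lA_{l+1}\|_2\ls\ep_j^{-3}.
\end{equation}

\emph{The long wave.} Set
\[
\psi^n=\frac2\alpha\sum_{k<2n}q_k(0,x)\cos(\eta_kx).
\]
The term with $k=2j+i$ has $L^2$ norm $\ls\ep_j^{-5}\ell_j^{1/2}\sim\Xi_j^{1/2+\gamma}$. Its part outside $\eta_k/2\le|\xi|\le2\eta_k$ has $L^2$ norm $O(\Xi_j^{-1})$. This proves (i).

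Let $e_l=e^{i(\xi_lx-\xi_l^2t)}$. The symbol $\nu|\xi|\xi$ has a Lipschitz derivative, and $\sum_k\|\widehat{\partial_x^2q_k}\|_{L^1}\ls\sum_j\ep_j^{-5}\ell_j^{-2}\ls1$. Taylor expansion of the symbol at $\pm\eta_k$ therefore gives
\begin{equation}\label{pump}
\Big\|\alpha V(t)\psi^n-\sum_{k<2n}q_k(e_{k+1}\bar e_k+\bar e_{k+1}e_k)\Big\|_{L^\infty}\ls1\qquad(|t|\le1).
\end{equation}

\emph{The short wave.} The plane waves $h_{kl}^\pm=e_l(e_{k+1}\bar e_k)^{\pm1}$ satisfy $L_Sh_{kl}^\pm=-\Omega_{kl}^\pm h_{kl}^\pm$, where
\[
\Omega_{kl}^+=2\eta_k(\xi_l-\xi_k),\qquad\Omega_{kl}^-=-2\eta_k(\xi_l-\xi_{k+1}).
\]
Define
\[
\varphi=\sum_lA_le_l-\sum_{\Omega_{kl}^\pm\ne0}\frac{q_kA_l}{\Omega_{kl}^\pm}\,h_{kl}^\pm .
\]
On $I_j$, only $k\le2j+1$ and $2j\le l\le2j+2$ occur, and the denominators have size $\gtrsim\xi_k\Xi_j$. Since $\|q_k\|_\infty\ls\xi_k^{5\gamma/3}$, the second sum is $O(\Xi_j^{-1})$ in $L^2$. This gives (ii).

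Multiply the first sum by the pump sum in \eqref{pump}. The products with $\Omega^\pm_{kl}=0$ are those appearing in \eqref{env}. The others are cancelled when $L_S$ falls on the plane waves in the second sum. Apart from \eqref{env} and \eqref{pump}, there remain three errors, each $O(1)$ in $L^2$:
\begin{itemize}
\item the terms $\partial_x^2A_l$, of size $\ell_j^{-2}$;
\item the pumps times the second sum, of size $\ep_j^{-5}\Xi_j^{-1}$;
\item the terms in which derivatives fall on $q_kA_l$.
\end{itemize}
For the last ones, the first two $x$-derivatives of $q_kA_l$ are $O(1)$ in $L^2$, its time derivative is $O(\Xi_j)$, and $h_{kl}^\pm$ has frequency $O(\Xi_j)$. After division by $\Omega^\pm_{kl}$ we get $O(\xi_k^{-1})$, which is summable in $k$. As $|I_j|\sim\ep_j^4$, (iii) follows.

Finally, the same formulas give $\|\partial_x^i\varphi\|_2\ls\Xi_j^i$ and $\|\partial_x^iL_S\varphi\|_2\ls\Xi_j^i\ep_j^{-5}$ on $I_j$, for $i=0,1$. So (iv) follows from Lemma \ref{std}(ii).
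\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $s'<-1/2$]
Suppose that a continuous extension exists for some $\rho,T>0$. We shall choose $j_0$ large, then $\delta\in(0,1)$ small, and then let $n\to\infty$. We use freely the invariance of \eqref{SBO} under time translations.

\emph{Step 1: comparison with $\varphi$.} Let $(u,v)$ be a smooth solution on $[t_{j_0},t_n]$. Assume that $\|u\|_2\le\delta\sup_t\|\varphi(t)\|_2$, and that $\|v\|_B\le1+\sup_n\|\psi^n\|_B$ at one of the endpoints. For large $j_0$, Lemma \ref{mass} applies with a fixed $R\ge1$, independent of $j_0$, $n$ and $\delta$. Write
\[
v=V(t)\psi^n+V(t)\zeta+w,\qquad\zeta=V(-t_n)v(t_n)-\psi^n,\qquad w=v-V(t-t_n)v(t_n).
\]
Then
\begin{equation}\label{pair}
i\frac d{dt}\la u,\varphi\ra=\alpha\la(w+V(t)\zeta)u,\varphi\ra-\la u,L_S\varphi-\alpha(V(t)\psi^n)\varphi\ra .
\end{equation}
We have $|t-t_n|\ls\ep_j^4$ on $I_j$, and $\Xi_j^\gamma=\ep_j^{-3}$. Hence, by \eqref{m2}, $f=w$ satisfies
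\begin{equation}\label{f}
M^{-1/2}\|f_M\|_{Y_J^{0,b}}\ls\kappa\max\{1,M/\Xi_j\}^\gamma\qquad(J\subset I_j,\ |J|\le\tau_M),
\end{equation}
with $\kappa=\delta^2$.

Let $f$ be any function satisfying \eqref{f}. Given $N_1,N_2,M$, put $N=\max\{N_{\max},\Xi_j\}$, and split $I_j$ into $O(\ep_j^4/\tau_N)$ intervals of length at most $\tau_N$. On each of them apply \eqref{tri2}, \eqref{m1} and Lemma \ref{approx}(iv). Note that
\[
\ep_j^4\tau_N^{-1/2}\sim\ep_j(N/\Xi_j)^\gamma,\qquad(N_{\min}/N_{\max})^\theta\min\{1,\Xi_j/N_2\}\le(\Xi_j/N)^\theta .
\]
We obtain
\begin{equation}\label{stage}
\Big|\int_{I_j}\la f_Mu_{N_1},\varphi_{N_2}\ra dt\Big|\ls\delta\kappa\,\ep_j\,(\Xi_j/N)^{\theta-2\gamma}.
\end{equation}
The sum over the triples whose two largest entries are comparable converges, and is $\ls\delta\kappa j^2\ep_j$.

Choose $j_0$ so large that $\sum_{j\ge j_0}j^2\ep_j$ is small. By \eqref{pair} and Lemma \ref{approx}(iii),
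\begin{equation}\label{key}
\big|\la u,\varphi\ra(t_n)-\la u,\varphi\ra(t_{j_0})\big|\le\frac\delta4+\Big|\alpha\int_{t_{j_0}}^{t_n}\la uV(t)\zeta,\varphi\ra dt\Big| .
\end{equation}
We may also assume that $|t_{j_0}|\le\min\{T,1\}$, that $\|\psi^n\|_{H^{s'}}\le\rho/4$, and that $\|\varphi(t_j)\|_2^2\ge3/4$ for $j\ge j_0$.

\emph{Step 2: the case $s<0$.} Prescribe the data $(\delta\varphi(t_n),V(t_n)\psi^n)$ at time $t_n$, and call the solution $(u^n,v^n)$. Then $\zeta=0$, and \eqref{key} gives
\[
|\la u^n(t_{j_0}),\varphi(t_{j_0})\ra|\ge\delta/2 .
\]
On the other hand, these data have the same limit in $H^s\times H^{s'}$ as $(0,V(t_n)\psi^n)$, whose solutions have $u=0$. The limit lies in the ball, so continuity forces $u^n(t_{j_0})\to0$ in $H^s$. This is a contradiction, as $\varphi(t_{j_0})$ is a fixed test function.

\emph{Step 3: the case $s\ge0$.} Now we prescribe the data at time $t_{j_0}$. We correct the long wave by a fixed point argument, so that $\zeta$ has little effect.

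For each $M$, the operator $\zeta\mapsto\varphi V(t)\zeta$ is compact from the real functions in $P_ML^2$ to $L^1([t_{j_0},0);L^2)$. Indeed, if $\zeta_k\rightharpoonup0$ in $P_ML^2$, then $V(t)\zeta_k\to0$ pointwise and boundedly, and dominated convergence applies. So there is a finite dimensional space $\mathcal E_M$ of real functions in $P_ML^2$ such that the operator has norm at most $1/M$ on its orthogonal complement. For a constant $C_1$ to be chosen, let
\[
\mathcal C=\Big\{\chi=\sum_M\chi_M:\ \chi_M\in\mathcal E_M,\ \|\chi_M\|_2\le C_1\delta^2M^{1/2+\gamma}\Big\}.
\]
Since $s'<-1/2-\gamma$, this set is compact in $H^{s'}$, and its elements have norm $\ls C_1\delta^2$. We take $\delta$ so small that $C_1\delta^2\le1$.

Let $M_n$ be large, and let $\mathcal C_n$ consist of the $\chi\in\mathcal C$ with $\chi_M=0$ for $M>M_n$. For $\chi\in\mathcal C_n$, solve \eqref{SBO} with the smooth data
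\begin{equation}\label{data}
(u,v)(t_{j_0})=\big(\delta\varphi(t_{j_0}),\,V(t_{j_0})(\psi^n+\chi)\big).
\end{equation}
Step 1 applies, and
\[
\zeta=\chi+W(\chi),\qquad W(\chi)=V(-t_n)v(t_n)-V(-t_{j_0})v(t_{j_0}).
\]
By \eqref{m2}, $\|W(\chi)\|_B\le C_1\delta^2$ for a constant $C_1$ independent of $n$, $\delta$ and $\chi$. This is our choice of $C_1$.

Let $\pi_n$ be the orthogonal projection onto $\bigoplus_{M\le M_n}\mathcal E_M$. Then $\chi\mapsto-\pi_nW(\chi)$ maps the finite dimensional compact convex set $\mathcal C_n$ into itself, and it is continuous by Proposition \ref{diag}. By Brouwer's theorem it has a fixed point $\chi^n$. Call the corresponding solution $(u^n,v^n)$. For this solution $\zeta=(1-\pi_n)W(\chi^n)$, so
\[
\|\zeta\|_B\le C_1\delta^2,\qquad\zeta_M\perp\mathcal E_M\quad\text{for }M\le M_n .
\]

The frequencies $M\le M_n$ thus contribute $\ls\delta^3\sum_MM^{-1/2+\gamma}\ls\delta^3$ to the last term of \eqref{key}. For the others, note that $f=V(t)\zeta$ satisfies \eqref{f} with $\kappa=\Xi_j^\gamma$. By \eqref{stage}, their contribution is bounded by the tails $M>M_n$ of finitely many convergent series, one for each $j<n$. These series do not depend on the solution. We may therefore fix $M_n$ in advance so that this contribution is at most $\delta/8$. For small $\delta$, \eqref{key} now gives
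\begin{equation}\label{end}
|\la u^n(t_n),\varphi(t_n)\ra|\ge\delta/4\qquad\text{for all }n>j_0 .
\end{equation}

For small $\delta$, the data \eqref{data} lie in a compact subset of the ball of radius $\rho$ in $H^s\times H^{s'}$. By continuity of the extension, $\{u^n(t_n)\}$ is relatively compact in $H^s$, hence in $L^2$. But $\varphi(t_n)\rightharpoonup0$ in $L^2$, by Lemma \ref{approx}(ii). This contradicts \eqref{end} and completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMP} J. Angulo, C. Matheus and D. Pilod, \emph{Global well-posedness and non-linear stability of periodic traveling waves for a Schr\"odinger-Benjamin-Ono system}, Commun. Pure Appl. Anal. 8 (2009).
\bibitem{BT} I. Bejenaru and T. Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006).
\bibitem{BOP} D. Bekiranov, T. Ogawa and G. Ponce, \emph{Interaction equations for short and long dispersive waves}, J. Funct. Anal. 158 (1998).
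\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, arXiv:1912.05820.
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).
\bibitem{CD} S. Correia and R. Deiga, \emph{Sharp local well-posedness for the quadratic nonlinear Schr\"odinger system on the line}, arXiv:2612.05715.
\bibitem{CLS} S. Correia, F. Linares and J. Drumond Silva, \emph{Sharp local well-posedness for the Schr\"odinger-Korteweg-de Vries system}, arXiv:2408.10028.
\bibitem{DF} P. Dai and J. Forlano, \emph{Local and global well-posedness for the extended Schr\"odinger-Benjamin-Ono system}, arXiv:2606.19250.
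\bibitem{Do} L. Domingues, \emph{Sharp well-posedness results for the Schr\"odinger-Benjamin-Ono system}, Adv. Differential Equations 21 (2016); arXiv:1412.5359.
\bibitem{FL} M. Fleischhauer and M. D. Lukin, \emph{Dark-state polaritons in electromagnetically induced transparency}, Phys. Rev. Lett. 84 (2000).
\bibitem{FO} M. Funakoshi and M. Oikawa, \emph{The resonant interaction between a long internal gravity wave and a surface gravity wave packet}, J. Phys. Soc. Japan 52 (1983).
\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
\bibitem{Ho} J. Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, Electron. J. Differential Equations (2007), No. 24.
\bibitem{IKT} A. Ionescu, C. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008).
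\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998).
\bibitem{Pe} H. Pecher, \emph{Rough solutions of a Schr\"odinger-Benjamin-Ono system}, Differential Integral Equations 19 (2006).
\bibitem{Sa} A. Sanwal, \emph{Local well-posedness for the Zakharov system in dimension $d\le3$}, arXiv:2103.09259.
\end{thebibliography}
\end{document}
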